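\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{{L^1_mL^2_v}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Analytic smoothing effect of the inhomogeneous Landau equation\\
for hard potentials by a change of frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cao, Li and Xu on the Landau equation
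with hard potentials: a small $L^1_mL^2_v$ perturbation of the Maxwellian exists
for all time and becomes analytic in position and velocity, with short-time radii
$t^{3/2}$ and $t^{1/2}$. We write the equation in an accelerated frame and solve
it by a contraction that depends holomorphically on the frame. The bounds on
derivatives are then Cauchy's inequalities. The proof uses no commutator
estimate, no induction on the order of derivatives, and no earlier existence or
regularity theorem for the equation.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

A hypoelliptic operator need not be analytic hypoelliptic \cite{BG}. The
Kolmogorov operator $\partial_t+v\cdot\partial_x-\Delta_v$ is a favourable case.
Its explicit kernel shows that solutions are smoothed analytically, on the scale
$t^{1/2}$ in $v$ and on the scale $t^{3/2}$ in the degenerate variable $x$.
Cao, Li and Xu \cite{CLX} proved the corresponding statement for the nonlinear
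Landau equation with hard potentials near equilibrium. The purpose of this paper
is to derive their theorem from one application of the contraction principle and
a short continuation argument.

For $t\ge0$, $x\in\mathbb T^3$ and $v\in\mathbb R^3$, the Landau equation is
$\partial_tF+v\cdot\partial_xF=Q(F,F)$, where
\begin{equation}\label{Q}
Q(G,H)=\dv_v\int_{\mathbb R^3}a(v-v_*)
\big[G_*\,\partial_vH-H\,(\partial_vG)_*\big]\,dv_*,
\qquad a(y)=|y|^\gamma\big(|y|^2I-y\otimes y\big),
\end{equation}
and a star denotes evaluation at $v_*$. We assume $\gamma\ge0$, which includes
Maxwellian molecules ($\gamma=0$) and hard potentials ($0<\gamma\le1$).

Near equilibrium, global classical solutions were constructed by Guo \cite{Guo},
and global solutions of low regularity by Duan, Liu, Sakamoto and Strain
\cite{DLSS}. Analytic smoothing was obtained for $\gamma=0$ by Morimoto and Xu
\cite{MX}. The proof for hard potentials in \cite{CLX} starts from the solution
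of \cite{DLSS}, shows that it is Gevrey regular by the method of \cite{DLL}, and
then estimates all powers of a second-order time-average operator.
Chen, Li and Xu \cite{ChLX}, working on the non-cutoff Boltzmann equation,
simplified the last step by using instead the vector fields
\begin{equation}\label{fields}
\tfrac{1}{\delta+1}\,t^{\delta+1}\partial_{x_j}+t^\delta\partial_{v_j}.
\end{equation}
C.-J. Xu and Y. Xu \cite{XX} adapted these fields to smooth solutions of the
Landau equation. They also obtained exponential decay in $v$, but with larger
powers of $t$ in the estimates. Li, Liu and Wang \cite{LLW} reached the sharp
powers for the Boltzmann equation, and remarked that similar results hold for the
Landau equation. These three works, like \cite{CLX}, take the solution from an
earlier theory and bound its derivatives by induction, using Leibniz expansions
and commutator estimates.

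Our argument does not differentiate the equation. For a curve $\chi$ with
$\chi(0)=\chi'(0)=0$, we consider the change of frame
\[
(x,v)\longmapsto\big(x+\chi(t),\,v+\chi'(t)\big).
\]
It fixes the initial datum and has only two effects on the equation: it adds the
force term $\chi''\cdot\partial_v$, and it translates the Maxwellian. Both
effects make sense for complex $\chi$, and both are small in the energy space
when $\int|\chi''|^2dt$ is small. So the solution at time $T$ depends
holomorphically on $(\chi(T),\chi'(T))$, which means that it is analytic in
$(x,v)$. A curve with $\int_0^T|\chi''|^2dt\sim1$ can reach
$|\chi(T)|\sim T^{3/2}$ and $|\chi'(T)|\sim T^{1/2}$, and this gives the two
radii.

Several ingredients come from elsewhere. Deducing analyticity from dependence on
an artificial parameter is the parameter trick of Masuda \cite{Mas} and Angenent
\cite{Ang}; see Koch and Lamm \cite{KL} for rough data. The generators of our
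changes of frame are fields of the type \eqref{fields}, and the curves
$(\chi,\chi')$ are kinetic trajectories as in \cite{NZ,DMNZ}. Treating the
Maxwellian as a third argument of the collision operator is customary for the
Boltzmann equation, see \cite{ChLX}. The vector fields $R$ below are those of
\cite{CDDW,GS}, and the function spaces are those of \cite{Guo,DLSS}. What we add
is the use of the parameter trick with accelerated frames.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\phi=\sqrt\mu$. With $F=\mu+\phi f$ the
Cauchy problem becomes
\begin{equation}\label{cau}
\partial_tf+v\cdot\partial_xf+\LL f=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma(g,h)=\phi^{-1}Q(\phi g,\phi h)$ and
$\LL h=-\Gamma(\phi,h)-\Gamma(h,\phi)$. We write
$u=\sum_{m\in\mathbb Z^3}\hat u(m,v)e^{im\cdot x}$ and
$\norm u_\EE=\sum_m\norm{\hat u(m)}_{L^2_v}$. Solutions are taken in the energy
class, which is recalled at the end of this section.

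\begin{theorem}\label{thm:main}
Let $\gamma\ge0$. There are constants $\eps_0,C>0$, depending only on $\gamma$,
with the following property. If $\norm{f_0}_\EE\le\eps_0$, then \eqref{cau} has a
unique global solution $f$, and for all $\alpha,\beta\in\mathbb Z_+^3$
\begin{equation}\label{main}
\sup_{t>0}\ \tilde t^{\,\frac32|\alpha|+\frac12|\beta|}\,
\norm{\partial_x^\alpha\partial_v^\beta f(t)}_\EE
\le C^{|\alpha|+|\beta|+1}\,\alpha!\,\beta!\,\norm{f_0}_\EE,
\qquad\tilde t=\min\{1,t\}.
\end{equation}
In particular, $f(t)$ is real analytic on $\mathbb T^3\times\mathbb R^3$ for
every $t>0$.
\end{theorem}

\begin{remark}
Since $\norm u_{L^2_{x,v}}\le(2\pi)^{3/2}\norm u_\EE$ and
$\alpha!\,\beta!\le(|\alpha|+|\beta|)!$, the bound \eqref{main} implies both
estimates of \cite[Theorem 1.1]{CLX}. For $\alpha=0$ it removes the extra factor
$\tilde t^{3/2}$ needed there, as those authors expected. No condition is imposed
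on the sign of $\mu+\phi f_0$ or on the moments of $f_0$.
\end{remark}

\noindent{\bf Notations.} Functions are complex-valued; for real $f_0$ the
solution is real by uniqueness. The norm and inner product of $L^2_v$ are
$\norm\cdot$ and $(\cdot,\cdot)$, and $\comi v=(1+|v|^2)^{1/2}$. The constants
$c,C>0$ depend only on $\gamma$. Set
\[
Dh=\comi v^{\gamma/2}
\big(|\partial_vh|^2+|v\wedge\partial_vh|^2+\comi v^2|h|^2\big)^{1/2},
\qquad\norm h_V=\norm{Dh},\qquad
\norm\omega_W=\sum_{|\beta|\le2}\norm{\comi v^{2+\gamma}\partial_v^\beta\omega},
\]
and let $V,W$ be the spaces on which these norms are finite. Radial truncation
and mollification show that $C_c^\infty$ is dense in both. We have
$W\subset V\subset L^2_v\subset V'$, where $V'$ is the antidual of $V$, and the
pairing is again written $(\cdot,\cdot)$. The embedding $V\subset L^2_v$ is
compact by Rellich's theorem. Translations by vectors of length at most $1$ are
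uniformly bounded on $V$. Because $\gamma\ge0$,
\begin{equation}\label{dv}
\norm{\xi\cdot\partial_vh}_{V'}\le|\xi|\,\norm h,\qquad\xi\in\mathbb C^3.
\end{equation}

The Banach spaces $X_T$ and $Y_T$ of functions of $(t,x,v)$ are given by the
norms
\[
\norm g_{X_T}=\sum_m\Big(\norm{\hat g(m)}_{C([0,T];L^2_v)}
+\norm{\hat g(m)}_{L^2(0,T;V)}\Big),
\qquad\norm G_{Y_T}=\sum_m\norm{\hat G(m)}_{L^2(0,T;V')}.
\]
A \emph{solution on $[0,T]$} is an element of $X_T$ that takes the initial datum
and satisfies the equation in the sense of distributions. By density this is the
same as asking that each Fourier mode satisfy its equation in $L^2(0,T;V')$.
A \emph{global solution} is a solution on every $[0,T]$.

\section{Analytic regularity for short times}

The core of the paper is the following local statement.

\begin{theorem}\label{thm:key}
There are constants $\eps_1,r>0$ and $K\ge1$ such that, if $0<T\le1$ and
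$\norm{f_0}_\EE\le\eps_1$, then \eqref{cau} has a unique solution $f$ on $[0,T]$.
It satisfies $\norm f_{X_T}\le2K\norm{f_0}_\EE$ and, for all $\alpha,\beta$,
\begin{equation}\label{key}
T^{\frac32|\alpha|+\frac12|\beta|}\,
\norm{\partial_x^\alpha\partial_v^\beta f(T)}_\EE
\le2K\,r^{-|\alpha|-|\beta|}\,\alpha!\,\beta!\,\norm{f_0}_\EE.
\end{equation}
The same holds for the linear problem obtained by deleting $\Gamma(f,f)$.
\end{theorem}

We first write $\Gamma$ in a form adapted to translations. On functions of
$(v,v_*)$, let
\[
R=|y|^{\gamma/2}\,y\wedge(\partial_v-\partial_{v_*}),\qquad y=v-v_*,
\]
and define $\TT$, at first for Schwartz functions of $v$, by
\begin{equation}\label{T}
\big(\TT(\omega,g,h),w\big)=-\iint R(g_*h)\cdot R(\omega_*\bar w)\,dv\,dv_*.
\end{equation}
Since $\xi\cdot a(y)\zeta=|y|^\gamma(y\wedge\xi)\cdot(y\wedge\zeta)$, the weak
form of \eqref{Q} is $\int Q(G,H)\psi\,dv=-\iint R(G_*H)\cdot R\psi$. Moreover
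$R(|v|^2+|v_*|^2)=0$, so $R$ commutes with multiplication by $\phi\phi_*$. Taking
$G=\phi g$, $H=\phi h$ and $\psi=\bar w/\phi$, we find
\begin{equation}\label{GT}
\Gamma(g,h)=\TT(\phi,g,h).
\end{equation}
The coefficients of $R$ depend only on $v-v_*$. Hence, for the translations
$\tau_bh=h(\cdot+b)$ with $b\in\mathbb R^3$,
\begin{equation}\label{trans}
\tau_b\TT(\omega,g,h)=\TT(\tau_b\omega,\tau_bg,\tau_bh).
\end{equation}

We need two bounds on the collision operator, proved in Section \ref{sec:tri}.

\begin{proposition}[Trilinear and coercivity estimates]\label{prop}
The map $\TT$ extends continuously to $W\times L^2_v\times V$, and
\begin{align}
\norm{\TT(\omega,g,h)}_{V'}&\le C\norm\omega_W\norm g\,\norm h_V,\label{tri}\\
\re(\LL h,h)&\ge c\norm h_V^2-C\norm h^2.\label{coer}
\end{align}
\end{proposition}

Let $0<T\le1$. Products in $x$ are convolutions in $m$, so \eqref{tri} and
Young's inequality in $\ell^1(\mathbb Z^3)$ give, for
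$\omega=\omega(t,v)\in C([0,T];W)$,
\begin{equation}\label{bil}
\norm{\TT(\omega,g,h)}_{Y_T}\le C\sup_t\norm{\omega(t)}_W\,
\norm g_{X_T}\norm h_{X_T}.
\end{equation}
Such an $\omega$ is itself an element of $X_T$ with a single Fourier mode, and
$\norm\omega_{X_T}\le C\sup_t\norm{\omega(t)}_W$.

We also use the theorem of J.-L. Lions \cite[Chapter 3]{LM}. If $A:V\to V'$ is
bounded and $\re(Ah,h)\ge c\norm h_V^2-C\norm h^2$, then for $h_0\in L^2_v$ and
$G\in L^2(0,T;V')$ the problem $h'+Ah=G$, $h(0)=h_0$ has a unique solution in
$C([0,T];L^2_v)\cap L^2(0,T;V)$, and
$\frac d{dt}\norm h^2=2\re(G-Ah,h)$. This applies to $A=im\cdot v+\LL$, whose
transport part does not contribute to $\re(Ah,h)$. Apply Gronwall's lemma to each
mode and sum over $m$. It follows that the problem
$(\partial_t+v\cdot\partial_x+\LL)g=G$, $g(0)=u$ has a unique solution
$g=\mathcal S(u,G)$ in $X_T$, and
\begin{equation}\label{lin}
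\norm{\mathcal S(u,G)}_{X_T}\le K\big(\norm u_\EE+\norm G_{Y_T}\big),
\end{equation}
with $K\ge1$ independent of $T\le1$.

\begin{proof}[Proof of Theorem \ref{thm:key}]
All constants in this proof are independent of $T$.

\smallskip
{\bf (i) The equation in a moving frame.}
For $z=(p,q)\in\mathbb C^3\times\mathbb C^3$, let $|z|=\max_j|z_j|$ and
\[
\chi_z(t)=T^{3/2}\big[(3s^2-2s^3)\,p+(s^3-s^2)\,q\big],\qquad s=t/T.
\]
This curve is linear in $z$. It satisfies $\chi_z(0)=\chi_z'(0)=0$ and
\begin{equation}\label{chi}
\chi_z(T)=T^{3/2}p,\qquad\chi_z'(T)=T^{1/2}q,\qquad
\sup_{[0,T]}|\chi_z'|+\norm{\chi_z''}_{L^2(0,T)}\le C|z|.
\end{equation}
Put $\phi_z(t,v)=\phi(v+\chi_z'(t))$. Suppose that $z$ is real and that $f$ is a
solution of \eqref{cau} on $[0,T]$, and let
\begin{equation}\label{frame}
g(t,x,v)=f\big(t,\,x+\chi_z(t),\,v+\chi_z'(t)\big).
\end{equation}
By the chain rule for distributions,
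$(\partial_t+v\cdot\partial_x-\chi_z''\cdot\partial_v)g$ equals
$(\partial_t+v\cdot\partial_x)f$ evaluated at the shifted point. In view of
\eqref{GT} and \eqref{trans}, we obtain
\begin{equation}\label{cauz}
(\partial_t+v\cdot\partial_x+\LL)g=B_zg+\TT(\phi_z,g,g),\qquad g(0)=f_0,
\end{equation}
where
\[
B_zg=\chi_z''\cdot\partial_vg
+\big[\TT(\phi_z,\phi_z,g)-\TT(\phi,\phi,g)\big]
+\big[\TT(\phi_z,g,\phi_z)-\TT(\phi,g,\phi)\big].
\]

\smallskip
{\bf (ii) Solving \eqref{cauz} for complex $z$.}
The map $b\mapsto\phi(\cdot+b)=\phi\,e^{-v\cdot b/2-b\cdot b/4}$ is entire from
$\mathbb C^3$ to $W$. Substituting $b=\chi_z'(t)$ in its Taylor series shows that
$z\mapsto\phi_z\in C([0,T];W)$ is holomorphic, and that
$\sup_t\norm{\phi_z-\phi}_W\le C|z|$ for $|z|\le1$. By \eqref{dv} and
\eqref{chi},
\[
\norm{\chi_z''\cdot\partial_vg}_{Y_T}
\le\norm{\chi_z''}_{L^2(0,T)}\norm g_{X_T}\le C|z|\,\norm g_{X_T}.
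\]
Together with \eqref{bil}, this shows that the right side of \eqref{cauz} is a
holomorphic function of $(z,g)\in\mathbb C^6\times X_T$ with values in $Y_T$.
It also gives a constant $C_1$ such that, for $|z|\le1$,
\begin{equation}\label{small}
\norm{B_zg}_{Y_T}\le C_1|z|\,\norm g_{X_T},\qquad
\norm{\TT(\phi_z,g,h)}_{Y_T}\le C_1\norm g_{X_T}\norm h_{X_T}.
\end{equation}
Fix $r\in\,]0,1]$ so small that $6KC_1r\le1$ and that $\sup|\chi_z'|\le1$ for
$|z|<r$. Take $\eps_1\le r/(2K)$. For $|z|<r$, the map
\[
\Phi_z(g)=\mathcal S\big(f_0,\ B_zg+\TT(\phi_z,g,g)\big)
\]
has Lipschitz constant at most $3KC_1r\le\frac12$ on the ball
$\norm g_{X_T}\le r$, and $\norm{\Phi_z(0)}_{X_T}\le K\norm{f_0}_\EE\le r/2$.
So $\Phi_z$ is a contraction of this ball. Its fixed point $g_z$ is the only
solution of \eqref{cauz} in the ball, and
\begin{equation}\label{gz}
\norm{g_z}_{X_T}\le2K\norm{f_0}_\EE.
\end{equation}
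The iterates $\Phi_z^n(0)$ are holomorphic in $z$ and converge uniformly. Hence
$z\mapsto g_z\in X_T$ is holomorphic on the polydisc $|z|<r$. Its value at $z=0$
is a solution of \eqref{cau}, which we call $f$.

\smallskip
{\bf (iii) Cauchy's inequalities.}
Let $z$ be real with $|z|<r$. The function $g$ in \eqref{frame} has Fourier modes
$e^{im\cdot\chi_z(t)}\hat f(t,m,v+\chi_z'(t))$. Therefore
$\norm g_{X_T}\le C\norm f_{X_T}\le2CK\eps_1\le r$, after decreasing $\eps_1$.
By step (i) and uniqueness in the ball, $g=g_z$. At time $T$ this says
\[
g_z(T,x,v)=f\big(T,\,x+T^{3/2}p,\,v+T^{1/2}q\big).
\]
Differentiating in $(p,q)$, in the sense of distributions in $(x,v)$, we get
\[
T^{\frac32|\alpha|+\frac12|\beta|}\,\partial_x^\alpha\partial_v^\beta f(T)
=\partial_p^\alpha\partial_q^\beta g_z(T)\big|_{z=0}.
\]
The map $z\mapsto g_z(T)\in\EE$ is holomorphic on $|z|<r$ and is bounded there by
\eqref{gz}. Cauchy's inequalities give \eqref{key}.

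\smallskip
{\bf (iv) Uniqueness.}
Let $f+h\in X_T$ be another solution, of any size, and put
$d(t)=\norm h_{X_t}$. By dominated convergence in $m$, the function $d$ is
continuous and $d(0+)=0$. Since
$h=\mathcal S\big(0,\Gamma(f,h)+\Gamma(h,f)+\Gamma(h,h)\big)$, we have
\[
d\le KC_1(2r+d)\,d\le\big(\tfrac12+KC_1d\big)\,d.
\]
Thus $d$ takes no value in $]0,1/(2KC_1)[$, and so $d\equiv0$.

For the linear problem, delete the quadratic terms throughout.
\end{proof}

\section{Estimates on the collision operator}\label{sec:tri}

In this section we prove Proposition \ref{prop} and identify the null space of
$\LL$. All operators involved are real, so we may take all functions real-valued.

\subsection{Proof of Proposition \ref{prop}}

By density it suffices to consider Schwartz functions. We have
$\comi y\le2\comi v\comi{v_*}$ and
$|y\wedge\xi|\le|v\wedge\xi|+|v_*||\xi|$. Since $\gamma\ge0$, it follows that
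\begin{equation}\label{E}
E_h:=|y|^{\gamma/2}\big(|y\wedge\partial_vh|+|\partial_vh|+\comi y|h|\big)
\le C\comi{v_*}^{1+\gamma/2}\,Dh(v).
\end{equation}
Write $a=a(y)$ and $Z=\omega_*\partial_vw-w(\partial_v\omega)_*$. One integration
by parts in $v_*$ turns \eqref{T} into
\[
\big(\TT(\omega,g,h),w\big)
=-\iint g_*\big[\partial_vh\cdot aZ+h\dv_{v_*}(aZ)\big]\,dv\,dv_*.
\]
Using $\sum_i\partial_{y_i}a_{ij}=-2|y|^\gamma y_j$, we compute
\begin{align*}
\partial_vh\cdot aZ&=|y|^\gamma(y\wedge\partial_vh)\cdot(y\wedge Z),\\
\dv_{v_*}(aZ)&=2|y|^\gamma y\cdot Z
+|y|^\gamma\big(y\wedge(\partial_v\omega)_*\big)\cdot(y\wedge\partial_vw)
-w\sum_{i,j}a_{ij}\,(\partial_{v_i}\partial_{v_j}\omega)_*.
\end{align*}
So the integrand is bounded by
$C|g_*|\,E_hE_w\sum_{|\beta|\le2}|(\partial_v^\beta\omega)_*|$. Now \eqref{E} and
the Cauchy--Schwarz inequality, in $v$ and in $v_*$, give \eqref{tri}.

We turn to \eqref{coer}. Let $\sigma=a*\mu$. We claim that
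\begin{equation}\label{sigma}
\xi\cdot\sigma(v)\xi=\int|y|^\gamma\,|v\wedge\xi-v_*\wedge\xi|^2\mu_*\,dv_*
\ge c\comi v^\gamma\big(|\xi|^2+|v\wedge\xi|^2\big).
\end{equation}
Of the two unit balls centred at $(\pm2,0,0)$, choose one, $B$, on which
$v_1v_{*1}\le0$. For $v_*\in B$ we have $|y|\ge1$ and $|v_*|\le3$, hence
$|y|\ge\comi v/5$ and $\mu_*\ge c$. The quadratic form
$(\eta,\xi)\mapsto\int_B|\eta-v_*\wedge\xi|^2dv_*$ is positive definite on
$\mathbb R^6$, and taking $\eta=v\wedge\xi$ proves the claim.

Since $y\wedge v_*=y\wedge v$, we have
$R(\phi_*h)=\phi_*|y|^{\gamma/2}y\wedge(\partial_vh+\frac v2h)$. Therefore
\[
-\big(\Gamma(\phi,h),h\big)=\iint|R(\phi_*h)|^2
=\int\Big[\partial_vh\cdot\sigma\partial_vh+\tfrac14(v\cdot\sigma v)\,h^2
-\tfrac12\dv(\sigma v)\,h^2\Big]dv.
\]
From $a(y)y=0$ and $v\mu=-\partial_v\mu$ we get
$\sigma v=a*(v\mu)=2(|y|^\gamma y)*\mu$. Thus
$\dv(\sigma v)=2(\gamma+3)|y|^\gamma*\mu\le C\comi v^\gamma$. Applying
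\eqref{sigma} with $\xi=\partial_vh$ and with $\xi=v$, we obtain
\[
-\big(\Gamma(\phi,h),h\big)\ge c\norm h_V^2-C\norm{\comi v^{\gamma/2}h}^2.
\]
Finally, $\comi v^\gamma\le\delta\comi v^{2+\gamma}+C_\delta$ for every
$\delta>0$, and $|(\Gamma(h,\phi),h)|\le C\norm h\,\norm h_V$ by \eqref{tri}.
This proves \eqref{coer}.\qed

\subsection{Collision invariants}

Let $\NN=\operatorname{span}\{\phi,v_1\phi,v_2\phi,v_3\phi,|v|^2\phi\}$. The next
lemma is classical, see \cite{Guo}. We include its short proof.

\begin{lemma}\label{lem:N}
Let $g,h\in V$. Then $\Gamma(g,h)+\Gamma(h,g)$ and $\LL h$ are orthogonal to
$\NN$, and $\LL$ vanishes on $\NN$. Moreover $(\LL h,h)\ge0$, with equality only
if $h\in\NN$.
\end{lemma}

\begin{proof}
Exchanging $v$ and $v_*$ leaves $R$ unchanged. Hence, for Schwartz functions,
\[
\big(\Gamma(g,h)+\Gamma(h,g),w\big)
=-\tfrac12\iint R(g_*h+gh_*)\cdot R(\phi_*w+\phi w_*).
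\]
The last factor vanishes when $w\in\NN$, which gives the orthogonality by
density. For $g=\phi$ the identity extends to $h,w\in V$ by \eqref{E}. It shows
that $\LL$ is symmetric, nonnegative, and zero on $\NN$.

If $(\LL h,h)=0$, then $U=\partial_v(h/\phi)$ satisfies $y\wedge(U-U_*)=0$ almost
everywhere. Multiply by $v_{*j}\mu_*$ and integrate in $v_*$. This shows that
$e_j\wedge U$ is affine for each coordinate vector $e_j$, so $U=Av+b$. Then
$y\wedge Ay=0$ for all $y$, so the matrix $A$ is scalar and $h\in\NN$.
\end{proof}

\section{Analytic regularization for all time}

It remains to keep the solution small, so that Theorem \ref{thm:key} can be
restarted at any time. We combine the smoothing of the linear flow with a
compactness argument of a familiar kind.

Let $Su=\mathcal S(u,0)|_{t=1}$ be the time-one map of the linear problem. Let
$\Pi u$ be the orthogonal projection of $\hat u(0,\cdot)$ onto $\NN$, viewed as a
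function independent of $x$. Both $\Pi$ and $1-\Pi$ have norm at most $1$ on
$\EE$. By Lemma \ref{lem:N} we have $S\Pi=\Pi$. The zero mode of $\Gamma(f,f)$ is
the symmetric sum $\sum_m\Gamma(\hat f(-m),\hat f(m))$, so the same lemma shows
that $\Pi f(t)$ is constant along solutions of \eqref{cau}.

\begin{lemma}\label{lem:dec}
There is $\theta<1$ such that $\norm{Su}_\EE\le\theta\norm u_\EE$ whenever
$\Pi u=0$.
\end{lemma}

\begin{proof}
On the $m$-th mode $S$ acts as $S_m(1)$, where $S_m(t)$ is the solution operator
of $h'+(im\cdot v+\LL)h=0$. Since $\LL\ge0$, we have $\norm{S_m(t)}\le1$ on
$L^2_v$. The linear case of \eqref{key}, with $|\alpha|=1$, $\beta=0$ and data
$e^{im\cdot x}h_0(v)$, gives $|m|\,\norm{S_m(1)}\le C$. So
$\norm{S_m(1)}\le\frac12$ for all but finitely many $m$. It is therefore enough
to show, for each fixed $m$, that $S_m(1)$ has norm less than $1$ on $H_m$, where
$H_0=\NN^\perp$ and $H_m=L^2_v$ for $m\ne0$.

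The operator $S_m(1)$ is compact. Indeed, let $(h_n)$ be bounded in $L^2_v$. By
\eqref{lin} and Fatou's lemma there is $t\in\,]0,1[$ with
$\liminf_n\norm{S_m(t)h_n}_V<\infty$. A subsequence of $S_m(t)h_n$ then converges
in $L^2_v$, and so does its image under $S_m(1-t)$.

Hence the norm of $S_m(1)$ on $H_m$ is attained at a unit vector $h_0$. Suppose
that it equals $1$, and let $h(t)=S_m(t)h_0$. The energy identity gives
$\int_0^1(\LL h,h)\,dt=0$. By Lemma \ref{lem:N} and continuity, $h(t)\in\NN$ for
all $t\in[0,1]$. Then $\LL h=0$, so $h(1)=e^{-im\cdot v}h_0$. If $m\ne0$, both
$h_0/\phi$ and $e^{-im\cdot v}h_0/\phi$ are polynomials, which forces $h_0=0$. If
$m=0$, then $h_0\in\NN\cap\NN^\perp=\{0\}$. Both cases contradict
$\norm{h_0}=1$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:main}]
Let $\eps=\norm{f_0}_\EE\le\eps_0\le\eps_1/(4K)$. Suppose that the solution has
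been constructed up to an integer time $n$, and that
\begin{equation}\label{ind}
\norm{(1-\Pi)f(n)}_\EE\le\eps.
\end{equation}
This is true for $n=0$. Since $\Pi f(n)=\Pi f_0$, we have
$\norm{f(n)}_\EE\le2\eps$. Theorem \ref{thm:key} then extends $f$ uniquely to
$[n,n+1]$, with $\norm{f(n+\cdot)}_{X_1}\le4K\eps$. By \eqref{lin} and
\eqref{small},
\[
\norm{f(n+1)-Sf(n)}_\EE\le KC_1(4K\eps)^2.
\]
Now $\Pi f(n+1)=\Pi f(n)=S\Pi f(n)$, so Lemma \ref{lem:dec} yields
\[
\norm{(1-\Pi)f(n+1)}_\EE\le\norm{S(1-\Pi)f(n)}_\EE+16K^3C_1\eps^2
\le\theta\eps+16K^3C_1\eps^2.
\]
The right side is at most $\eps$ if $16K^3C_1\eps_0\le1-\theta$. With this choice
\eqref{ind} holds for every $n$. The solution is thus global and unique, and
\[
\sup_{t\ge0}\norm{f(t)}_\EE\le4K\eps\le\eps_1.
\]

Given $t>0$, apply Theorem \ref{thm:key} with $T=\tilde t$ and initial datum
$f(t-\tilde t)$. We obtain
\[
\tilde t^{\,\frac32|\alpha|+\frac12|\beta|}\,
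\norm{\partial_x^\alpha\partial_v^\beta f(t)}_\EE
\le8K^2\,r^{-|\alpha|-|\beta|}\,\alpha!\,\beta!\,\norm{f_0}_\EE,
\]
which is \eqref{main}. Real analyticity follows from these bounds and Sobolev's
embedding.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows,
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BG} M. S. Baouendi, C. Goulaouic, Nonanalytic-hypoellipticity for some
degenerate elliptic operators, Bull. Amer. Math. Soc. 78 (1972), 483--486.

\bibitem{CLX} H. Cao, W.-X. Li, C.-J. Xu, Analytic smoothing effect of the
spatially inhomogeneous Landau equations for hard potentials,
J. Math. Pures Appl. 176 (2023); arXiv:2205.02992.

\bibitem{CDDW} J. A. Carrillo, M. G. Delgadino, L. Desvillettes, J. Wu,
The Landau equation as a gradient flow, Anal. PDE 17 (2024).

\bibitem{ChLX} J.-L. Chen, W.-X. Li, C.-J. Xu, Sharp regularization effect for
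the non-cutoff Boltzmann equation with hard potentials,
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/AIHPC/121;
arXiv:2305.02861.

\bibitem{DMNZ} H. Dietert, C. Mouhot, L. Niebel, R. Zacher, Critical
trajectories in kinetic geometry, arXiv:2508.14868.

\bibitem{DLL} R. Duan, W.-X. Li, L. Liu, Gevrey regularity of mild solutions to
the non-cutoff Boltzmann equation, Adv. Math. 395 (2022).

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto, R. M. Strain, Global mild solutions
of the Landau and non-cutoff Boltzmann equations,
Comm. Pure Appl. Math. 74 (2021), 932--1020.

\bibitem{GS} N. Guillen, L. Silvestre, The Landau equation does not blow up,
Acta Math. 234 (2025).

\bibitem{Guo} Y. Guo, The Landau equation in a periodic box,
Comm. Math. Phys. 231 (2002), 391--434.

\bibitem{KL} H. Koch, T. Lamm, Geometric flows with rough initial data,
Asian J. Math. 16 (2012), 209--235.

\bibitem{LLW} W.-X. Li, L. Liu, H. Wang, On the radius of analyticity and Gevrey
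regularity for the Boltzmann equation, arXiv:2601.13560.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and
Applications, Vol. I, Springer, 1972.

\bibitem{Mas} K. Masuda, On the regularity of solutions of the nonstationary
Navier--Stokes equations, in: Lecture Notes in Math. 771, Springer, 1980.

\bibitem{MX} Y. Morimoto, C.-J. Xu, Analytic smoothing effect for the nonlinear
Landau equation of Maxwellian molecules, Kinet. Relat. Models 13 (2020);
arXiv:1910.13600.

\bibitem{NZ} L. Niebel, R. Zacher, On a kinetic Poincar\'e inequality and beyond,
arXiv:2212.03199.

\bibitem{XX} C.-J. Xu, Y. Xu, The analytic Gelfand--Shilov smoothing effect of
the Landau equation with hard potential, arXiv:2311.01855.

\end{thebibliography}

\end{document}
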